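\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bddlin}{\mathcal L}
\newcommand{\range}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}

\title[Generalized eigenvector expansions]{Generalized eigenvector expansions for hyponormal and almost normal operators}
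\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
The expansion in generalized eigenvectors is extended beyond normal
operators. If $T$ is hyponormal and $T^*T-TT^*$ is of trace class,
we show that $T^*$ has a complete system of generalized eigenvectors.
Equivalently, $T$ is a quasi-affine transform of a subnormal operator.
The trace class cannot be replaced by any Schatten class with exponent
$p>1$. For a trace class self-commutator of arbitrary sign, we construct
generalized eigenvectors of $T^*$ and of $T$, determine the vectors that
they annihilate, and express the principal function almost everywhere
as the difference of their weighted numbers. The proofs combine
potential theory in $\R^4$ with an argument of Oseledets type.

\subsection*{Mathematics Subject Classification}
47A70, 47B20 (Primary); 47A45, 47A53, 31B05 (Secondary).

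\subsection*{Keywords and phrases} Generalized eigenvector, positive
operator measure, hyponormal operator, principal function, quasi-affine
transform, superharmonic function.

\section{Introduction}

For a normal operator, Dirac's expansion in eigenkets is a theorem
\cite{Berezanskii}. Hyt\"onen, Pellonp\"a\"a and Ylinen \cite{HPY}
obtained it in two steps. Every positive operator measure can be
diagonalized by functionals on a test space of countable dimension, and
for the spectral measure of a normal operator these functionals are
generalized eigenvectors. The first step has nothing to do with
normality. This suggests asking which other operators $T$ admit a
positive operator measure that is diagonalized by generalized
eigenvectors of $T^*$, and when these are complete. Since $T=X+iY$
represents a pair of noncommuting observables, such functionals are
analogues of coherent states.

The natural candidates are the hyponormal operators, those with
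$T^*T-TT^*\geq0$. They need not have any eigenvectors, and neither need
their adjoints. Their known substitute for an expansion consists of
\emph{eigendistributions}, which are derivatives of a local resolvent
with respect to the spectral parameter; see \cite{CW,MP} and the summary
in \cite{GP}. Putinar's scalar extension \cite{Putinar} is also of a
distributional nature. These constructions do not attach a ket to an
individual point of the spectrum. More explicit models exist for
self-commutators of rank one \cite{Clancey,GP}, and injective
intertwiners into multiplication operators were used for subnormal
operators by Feldman \cite{Feldman}.

In this paper we find the Schatten class threshold for a complete
expansion. We prove that every pure hyponormal operator with trace class
self-commutator is multiplication by $z$ on a Hilbert space continuously
embedded in an $L^2$ space of planar Lebesgue measure. The evaluations at
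almost every point form a complete system of generalized eigenvectors of
$T^*$ (Theorem~\ref{th:complete}). This covers all finitely multicyclic
pure hyponormal operators. Completeness fails for a hyponormal operator
whose self-commutator lies in every Schatten class with $p>1$
(Theorem~\ref{th:counter}). The construction of the eigenvectors needs no
sign condition on the self-commutator. It extends the Fredholm index
formula into the essential spectrum: each generalized eigenvector is
counted with a weight in $\left]0,1\right]$, and the weights for $T^*$
minus those for $T$ add up to the principal function
(Theorems~\ref{th:exponents} and~\ref{th:kets}).

The closest earlier work is the recent paper of Aznay, Chabbabi and
Zariouh \cite{ACZ} on invariant subspaces of paranormal operators. For a
hyponormal operator with trace class self-commutator they use
subharmonicity in $\R^4$ to split the principal function into growth
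exponents, and they go on to construct one nonzero intertwiner into a
multiplication operator. The hyponormal case of
Theorem~\ref{th:exponents} is a variant of their Lemma~3, and the formula
for $\Delta R$ in Lemma~\ref{lem:laplace} appears there. To our
knowledge, the completeness theorem, the results for self-commutators of
indefinite sign, the count of the eigenvectors and the counterexample
are new. The four-dimensional identities below are operator versions of
identities for instantons \cite{ADHM,CG}, but no gauge theory is needed.

The paper is arranged as follows. Sec.~\ref{sec:defs} fixes the
terminology. In Sec.~\ref{sec:resolvent} we treat a regularized
resolvent as a potential in $\R^4$. This yields the growth exponents in
Sec.~\ref{sec:exponents} and the generalized eigenvectors in
Sec.~\ref{sec:kets}. Completeness is proved in Sec.~\ref{sec:complete},
and the concluding Sec.~\ref{sec:counter} contains the counterexample.

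\section{Preliminaries on eigenmeasures}\label{sec:defs}

Let $H$ be a separable infinite-dimensional Hilbert space, with inner
product $\<\cdot|\cdot\>$ linear in the second variable. We write
$\bddlin(H)$ for the bounded operators, $\bddlin^p(H)$ for the Schatten
classes, $\range(\cdot)$ for the range of an operator, and $m$ for planar
Lebesgue measure. ``Almost every'' refers to $m$, and $c$ denotes a
positive constant that may change from line to line.

For $T\in\bddlin(H)$ put $T_z=T-zI$ and $D=T^*T-TT^*$. The operator $T$
is \emph{hyponormal} if $D\geq0$ and \emph{almost normal} if
$D\in\bddlin^1(H)$. It is \emph{pure} if it is not normal on any nonzero
reducing subspace, and \emph{subnormal} if it is the restriction of a
normal operator to an invariant subspace.

A \emph{test space} for $T$ is a dense subspace $V\subset H$ with a
countable Hamel basis such that $TV\subset V$. Every countable subset of
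$H$ lies in one. If $\bra d$ is a linear functional on $V$, then $\ket d$
denotes its complex conjugate. As in \cite{HPY}, we call $\ket d\neq0$ a
\emph{generalized eigenvector} of $T^*$ belonging to $\bar z$ if
\[
  \<d|T\psi\>=z\<d|\psi\>,\qquad\psi\in V.
\]
This is a purely algebraic condition, and it does not even force $z$ to
lie in the spectrum \cite[Sec.~9]{HPY}. What ties the functionals to the
Hilbert space is that they diagonalize a \emph{positive operator measure}
(POM), that is, a weakly $\sigma$-additive map from the Borel sets of
$\C$ to the positive operators in $\bddlin(H)$.

\begin{definition}
An \emph{eigenmeasure} of $T^*$ is a compactly supported POM $Q$ such
that
\[
  \<\phi|Q(X)T\psi\>=\int_Xz\,\<\phi|Q(dz)\psi\>
\]
for all Borel sets $X\subset\C$ and all $\phi,\psi\in H$. It is
\emph{strict} if $Q(\C)$ is injective.
\end{definition}

\begin{lemma}\label{lem:naimark}
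The eigenmeasures of $T^*$ are exactly the POMs $X\mapsto W^*F(X)W$, where
$F$ is the spectral measure of a bounded normal operator $N$ and $W$ is a
bounded operator with $WT=NW$.
\end{lemma}

\begin{proof}
Such a POM is clearly an eigenmeasure. Conversely, let $Q=W^*F(\cdot)W$
be the minimal Naimark dilation of an eigenmeasure \cite[Sec.~3]{HPY}.
Then $F$ has compact support. With $N=\int z\,dF$ we have
$\<F(X)W\phi|WT\psi-NW\psi\>=0$, and the vectors $F(X)W\phi$ span a dense
subspace.
\end{proof}

Thus $Q(\C)=I$ is possible only for subnormal $T$, and strictness is the
appropriate notion of completeness. A strict eigenmeasure exists if and
only if $WT=SW$ for a subnormal $S$ and an injective $W$ with dense range,
that is, if and only if $T$ is a \emph{quasi-affine transform} of a
subnormal operator.

\begin{example}\label{ex:first}
For the shift on the Hardy space of the unit disc $\mathbb D$, the formula
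$\<\phi|Q(X)\psi\>=\int_{X\cap\mathbb D}\bar\phi\psi\,dm$ defines a strict
eigenmeasure. It is diagonalized by the point evaluations.

The Volterra operator $T$ on $L^2[0,1]$ is almost normal, since $T+T^*$
has rank one. If $WT=NW$ with $N$ normal, then $\|N^nW\psi\|^{1/n}\to0$,
so $WT\psi=NW\psi=0$. As $T$ has dense range, $W=0$. Hence there is no
completeness theorem for almost normal operators in general.
\end{example}

We shall use the trace formula of Helton--Howe and Carey--Pincus
\cite{HH,CP}. For almost normal $T$ there is a real, compactly supported
$g\in L^1(m)$, the \emph{principal function}, such that
\begin{equation}\label{eq:trace}
  \tr\,[\,p(T,T^*),T\,]=\frac1\pi\int
  \frac{\partial p}{\partial\bar\zeta}\,g\,dm
\end{equation}
for every polynomial $p(\zeta,\bar\zeta)$, with any ordering of the
factors in $p(T,T^*)$. Off the essential spectrum,
$g(z)=\dim\ker T_z^*-\dim\ker T_z$. Inside it, $g$ need not be an integer.

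\section{Regularized resolvents as potentials}\label{sec:resolvent}

In this section $T\in\bddlin(H)$ is arbitrary. Let $D=D_+-D_-$ be the
decomposition into positive and negative parts, and put $C=D_+^{1/2}$.
For $z\in\C$ and $\eps>0$ define
\begin{gather*}
  A=(T_z^*T_z+D_-+\eps)^{-1}=(T_zT_z^*+D_++\eps)^{-1},\\
  R=(T_zT_z^*+\eps)^{-1},\qquad R'=(T_z^*T_z+\eps)^{-1},\\
  B=R-A,\qquad G=I+CRC.
\end{gather*}
Then $A\leq R$ and $A\leq R'$. From $A^{-1}=R^{-1}+C^2$ and
$T_zR'=RT_z$ we obtain
\begin{gather}
  G^{-1}=I-CAC,\qquad B=ACGCA=RCG^{-1}CR,\label{eq:BG}\\
  T_zR'T_z^*=I-\eps R,\qquad T_z^*RT_z=I-\eps R'.\label{eq:RR}
\end{gather}

Writing $\eps=|w|^2$, we regard functions of $(z,\eps)$ as functions of
$(z,w)\in\C^2=\R^4$ off the plane $\Pi=\{w=0\}$. We let
$\Delta=\partial_z\partial_{\bar z}+\partial_w\partial_{\bar w}$, a quarter
of the usual Laplacian. Throughout, $t=\log(1/\eps)$, so that
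\begin{equation}\label{eq:t}
  \eps\Delta=\eps\,\partial_z\partial_{\bar z}+\partial_t^2.
\end{equation}

\begin{lemma}\label{lem:laplace}
We have $-\Delta A\geq A(\eps B+T_z^*BT_z)A$. If $T$ is hyponormal, then
equality holds, and moreover $\Delta R=R(\eps B+T_zBT_z^*)R$.
\end{lemma}

\begin{proof}
Differentiation gives $\partial_zA=AT_z^*A$, $\partial_{\bar z}A=AT_zA$ and
$\partial_wA=-\bar wA^2$. Hence
\[
  -\Delta A=A\big[(I-\eps A-T_zAT_z^*)+(I-\eps A-T_z^*AT_z)\big]A.
\]
The same formulas hold with $R$ in place of $A$. By $A\leq R'$ and
\eqref{eq:RR}, the first parenthesis is at least
$I-\eps A-T_zR'T_z^*=\eps B$, and the second is at least
$I-\eps R'-T_z^*AT_z=T_z^*BT_z$. If $T$ is hyponormal, then $A=R'$, so
these are equalities. In that case \eqref{eq:RR} also shows that the two
parentheses for $R$ equal $-T_zBT_z^*$ and $-\eps B$.
\end{proof}

\begin{lemma}\label{lem:potential}
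Let $f(z,\eps)\geq0$ be continuous, nonincreasing in $\eps$ and
superharmonic on $\R^4\setminus\Pi$. Suppose that $\eps f(0,\eps)\leq a$
for all $\eps$.

{\rm(a)} The limit $f^\flat(z)=\lim_{\eps\to0}f(z,\eps)/t$ exists for
almost every $z$, and $\int f^\flat dm\leq\pi a$.

{\rm(b)} If $f$ is smooth, then
$\int_0^\infty\!\!\int_\C(-\Delta f)\,dm\,d\eps\leq\pi a$.
\end{lemma}

\begin{proof}
The plane $\Pi$ is a closed polar set and $f\geq0$, so $f$ extends to a
superharmonic function on $\R^4$. By the Riesz decomposition theorem, it
is the sum of a nonnegative constant and a potential
$\int|x-y|^{-2}d\nu(y)$; see \cite[Chapters 4 and 5]{AG}. The measure
$\nu$ is invariant under rotations of $w$. The hypothesis on $f(0,\eps)$
and Fatou's lemma show that the constant vanishes and $\nu(\R^4)\leq a$.
Since $-\Delta f=\pi^2\nu$ and the volume element is $\pi\,dm\,d\eps$, we
get (b).

For (a), let $\sigma$ be a finite measure on $\C$, and let $\sigma'$ be the
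density of its absolutely continuous part. Lebesgue's differentiation
theorem gives, for almost every $z$,
\begin{equation}\label{eq:density}
  \frac1t\int\frac{d\sigma(\zeta)}{|z-\zeta|^2+\eps}
  =\frac1t\int_0^\infty\frac{\sigma\{|z-\zeta|^2<s\}}{(s+\eps)^2}\,ds
  \longrightarrow\pi\sigma'(z).
\end{equation}
This applies to $\nu|_\Pi$. By the monotonicity of $f$, it remains to show
that the potential of the rest of $\nu$ is $o(n)$ along $\eps=e^{-n}$, for
almost every $z$.

Write $x=(z,w)$ and $y=(\zeta,v)$, with $|w|=e^{-n/2}$. Let $\nu_n$ be the
part of $\nu$ in the shell $|w|/2\leq|v|\leq2|w|$, and let $f_n(z)$ be its
potential at $x$. The integral of $|x-y|^{-2}$ over $|z|<b$ is at most
$\pi\log(1+b^2|w-v|^{-2})$. For $y$ in the shell, the mean of this over
$\arg w$ is at most $\pi(n+\log(b^2+9))$. As $f_n$ does not depend on
$\arg w$,
\[
  \int_{|z|<b}f_n\,dm\leq\pi\big(n+\log(b^2+9)\big)\,\nu_n(\R^4).
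\]
Each point lies in at most three shells. Hence $\sum_nf_n(z)/n<\infty$
almost everywhere.

Outside the shell, $|x-y|^{-2}\leq4(|z-\zeta|^2+\eps)^{-1}$. For
$\delta>0$ let $\sigma_\delta$ be the projection to $\C$ of the part of
$\nu$ in $0<|v|<\delta$. The part in $|v|\geq\delta$ has bounded potential
as $n\to\infty$. By \eqref{eq:density}, the remaining contribution,
divided by $n$, has upper limit at most $4\pi\sigma_\delta'(z)$. This
tends to zero almost everywhere as $\delta\to0$ along a sequence, because
$\sigma_\delta(\C)\to0$.
\end{proof}

We apply the two lemmas to $f=\<\psi|A\psi\>$, for which one may take
$a=\|\psi\|^2$. Define $q_\psi\geq0$ by
\[
  q_\psi^2=\eps\<A\psi|BA\psi\>+\<T_zA\psi|BT_zA\psi\>.
\]

\begin{corollary}\label{cor:energy}
For every $\psi\in H$,
\[
  \int_0^\infty\!\!\int_\C q_\psi^2\,dm\,d\eps\leq\pi\|\psi\|^2,
\]
and for almost every $z$ we have $\<\psi|A\psi\>=O(t)$ as $\eps\to0$.
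\end{corollary}

\section{Growth exponents and the principal function}\label{sec:exponents}

Let $T$ be almost normal, so that $G-I\in\bddlin^1(H)$. Denote the
eigenvalues of $G(z,\eps)$ by $\gamma_1\geq\gamma_2\geq\dots\geq1$, and put
\[
  \tau_k=\sum_{j>k}\log\gamma_j,\qquad k=0,1,2,\dots
\]

\begin{lemma}\label{lem:tails}
Each $\tau_k$ is superharmonic on $\R^4\setminus\Pi$.
\end{lemma}

\begin{proof}
Let $P$ be an orthogonal projection of rank $k$. Put $L=C(I-P)$ and
$Y=L^*AL$. By \eqref{eq:BG} and Jacobi's identity for complementary minors,
\[
  \log\det G-\log\det\big(PG|_{\range(P)}\big)=-\log\det(I-Y).
\]
The maximum of $\det(PG|_{\range(P)})$ over $P$ is
$\gamma_1\cdots\gamma_k$. Thus the continuous function $\tau_k$ is the
infimum of the functions $-\log\det(I-Y)$, and it suffices to show that
these are superharmonic.

Put $\Phi=(I-Y)^{-1}$. Since $LL^*\leq C^2$,
\[
  B_L:=AL\Phi L^*A=(A^{-1}-LL^*)^{-1}-A\leq B.
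\]
The formulas for the derivatives of $A$ give
\[\begin{split}
  \Delta\big(-\log\det(I-Y)\big)
  &=\tr\Phi\big[\Delta Y+(\partial_zY)\Phi(\partial_{\bar z}Y)
     +(\partial_wY)\Phi(\partial_{\bar w}Y)\big]\\
  &=\tr\Phi L^*\big[\Delta A+A(T_z^*B_LT_z+\eps B_L)A\big]L.
\end{split}\]
The last bracket is nonpositive by Lemma~\ref{lem:laplace}.
\end{proof}

We write $\gamma_k^+=\gamma_k$, and we let $\gamma_k^-$ be the eigenvalues
of $G^-=I+D_-^{1/2}R'D_-^{1/2}$. This is the operator $G$ belonging to
$T^*$ at the point $\bar z$.

\begin{theorem}\label{th:exponents}
Let $T$ be almost normal. For almost every $z$ the limits
\[
  \alpha_k^\pm(z)=\lim_{\eps\to0}
  \frac{\log\gamma_k^\pm(z,\eps)}{\log(1/\eps)}\in[0,1],
  \qquad k=1,2,\dots,
\]
exist and are summable over $k$, and
\begin{equation}\label{eq:index}
  g(z)=\sum_k\alpha_k^+(z)-\sum_k\alpha_k^-(z).
\end{equation}
\end{theorem}

\begin{proof}
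Let $\lambda_1\geq\lambda_2\geq\dots$ be the eigenvalues of $D_+$. Since
$R\leq1/\eps$, we have $\gamma_j\leq1+\lambda_j/\eps$. Therefore
Lemma~\ref{lem:potential} applies to $\tau_k$ with
$a=\sum_{j>k}\lambda_j$. The limits
$\alpha_k^+=\tau_{k-1}^\flat-\tau_k^\flat$ thus exist and lie in $[0,1]$.
Moreover $\tau_k^\flat$ decreases in $k$ and its integral tends to zero.
Hence
\[
  \sum_k\alpha_k^+=\tau_0^\flat=\lim_{t\to\infty}t^{-1}\log\det G
\]
almost everywhere. The same holds for $\alpha_k^-$ and $G^-$.

By \eqref{eq:BG}, $\partial_t\log\det G=\eps\tr(R-A)$. Likewise
$\partial_t\log\det G^-=\eps\tr(R'-A)$. We claim that
\begin{equation}\label{eq:witten}
  \partial_t\log\frac{\det G}{\det G^-}=\eps\tr(R-R')
  =\frac1\pi\int\frac{\eps\,g(\zeta)\,dm(\zeta)}{(|\zeta-z|^2+\eps)^2}.
\end{equation}
Indeed, \eqref{eq:trace} gives
\[
  \tr\big((T_z^*T_z)^n-(T_zT_z^*)^n\big)
  =\tr\,[\,T_z^*(T_zT_z^*)^{n-1},T\,]
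  =\frac n\pi\int|\zeta-z|^{2n-2}g\,dm.
\]
Expanding in powers of $1/\eps$ proves \eqref{eq:witten} for large $\eps$,
and both sides are analytic in $\eps>0$. As $\eps\to0$, the right side of
\eqref{eq:witten} tends to $g(z)$ at every Lebesgue point. Averaging in
$t$ gives \eqref{eq:index}.
\end{proof}

We denote by $n^\pm(z)\in\N\cup\{\infty\}$ the number of indices $k$ with
$\alpha_k^\pm(z)>0$, and put $n^\pm(z)=0$ on the exceptional null set. By
\eqref{eq:index}, $n^+\geq g$ and $n^-\geq-g$ almost everywhere. Both
functions vanish off $\sigma(T)$, where $R$ and $R'$ stay bounded as
$\eps\to0$.

\section{Construction of generalized eigenvectors}\label{sec:kets}

To pass from exponents to vectors we need a form of the Oseledets theorem
for increasing norms. Part (a) of the next lemma follows the method of
Raghunathan and Ruelle \cite{Raghunathan,Ruelle}. Part (b) allows an
inhomogeneous term.

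Let $(G_t)_{t\geq0}$ be an increasing family of operators on $H$ such that
$G_t-I$ is positive and compact and $G_{t+1}\leq eG_t$. Write
$\|\eta\|_t^2=\<\eta|G_t\eta\>$. Suppose that the eigenvalues satisfy
$t^{-1}\log\gamma_k(t)\to\alpha_k$, where $\alpha_k\to0$ as $k\to\infty$.
Call $j\geq1$ a \emph{gap} if $\alpha_j>\alpha_{j+1}$. For a gap $j$ and
large integers $n$, let $P_n^j$ be the spectral projection of $G_n$
belonging to its $j$ largest eigenvalues.

\begin{lemma}\label{lem:oseledets}
{\rm(a)} For each gap $j$, the projections $P_n^j$ converge in norm,
exponentially fast, to a projection $P^j$ of rank $j$. If
$\kappa\in\range(P^j)$, then $\<\kappa|G_t^{-1}\kappa\>$ decays
exponentially in $t$.

{\rm(b)} Let $t\mapsto\eta_t\in H$ be continuously differentiable, with
$\int_0^\infty\|\dot\eta_t\|_t^2\,dt<\infty$. If $P^j\eta_t\to0$ for every
gap $j$, then $\log(1+\|\eta_t\|_t)=o(t)$.
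\end{lemma}

\begin{proof}
(a) For every $y\in H$,
\begin{equation}\label{eq:top}
  \|P_n^jy\|\leq\gamma_j(n)^{-1/2}\|y\|_n\leq\gamma_j(n)^{-1/2}\|y\|_{n+1}.
\end{equation}
The projections $P_n^j$ and $P_{n+1}^j$ have the same finite rank, so
\[
  \|P_n^j-P_{n+1}^j\|=\|P_n^j(I-P_{n+1}^j)\|
  \leq\big(\gamma_{j+1}(n+1)/\gamma_j(n)\big)^{1/2}.
\]
The right side decays exponentially. The second assertion follows from
\[
  \<\kappa|G_n^{-1}\kappa\>\leq\gamma_j(n)^{-1}\|\kappa\|^2
  +\|(P^j-P_n^j)\kappa\|^2
\]
and the monotonicity of $G_t$.

(b) The hypothesis gives $\|\eta_{n+1}-\eta_n\|_n\leq c$, and hence
$\|\eta_n\|=O(n)$. Put $P_n^0=0$. If $j$ is zero or a gap, let
\[
  \rho_n^j=\|(I-P_n^j)\eta_n\|_n,\qquad
  \beta_j=\limsup_{n\to\infty}\tfrac2n\log(1+\rho_n^j).
\]
Clearly $\beta_j\leq\alpha_{j+1}$.

Let $j$ be a gap, and let $i$ be the preceding gap, or zero if there is
none. Then $\alpha_{i+1}=\alpha_j$. We show that $\beta_i\leq\beta_j$. The
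numbers $s_n=\|P_n^j\eta_n\|$ tend to zero, by (a) and the hypothesis. From
\[
  \eta_n=P_{n+1}^j\eta_{n+1}+(I-P_{n+1}^j)\eta_{n+1}-(\eta_{n+1}-\eta_n)
\]
and \eqref{eq:top} we get
$s_n\leq s_{n+1}+\gamma_j(n)^{-1/2}(\rho_{n+1}^j+c)$. Since
$\beta_j<\alpha_j$, summation from $n$ to infinity yields
\[
  s_n^2\leq\exp\big((\beta_j-\alpha_j+o(1))n\big).
\]
Now $(\rho_n^i)^2\leq\gamma_{i+1}(n)s_n^2+(\rho_n^j)^2$, so indeed
$\beta_i\leq\beta_j$.

It follows that $\beta_0\leq\alpha_{j+1}$ whenever $j$ is zero or a gap.
The infimum of these bounds is zero. Finally,
$\|\eta_t\|_t\leq\sqrt e\,(\rho_n^0+c)$ for $n\leq t\leq n+1$.
\end{proof}

Let $T$ be almost normal. By Theorem~\ref{th:exponents}, the lemma applies
to $G_t=G(z,e^{-t})$ for almost every $z$. The inequality
$G_{t+1}\leq eG_t$ holds because $\eps R$ increases with $\eps$.

The spaces $\range(P^j(z))$ are nested, and their union $\mathcal K_z$ has
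dimension $n^+(z)$. Each $P^j(z)$ is a limit of Borel functions of $z$; we
put $P^j(z)=0$ where $j$ is not a gap. Let $(e_i)$ be an orthonormal basis
of $H$. Apply the Gram--Schmidt procedure to the vectors $P^j(z)e_i$,
discarding zero vectors measurably as in \cite[Sec.~4]{HPY}. This gives
Borel functions $\kappa_k$ such that the vectors $\kappa_k(z)$, for
integers $1\leq k\leq n^+(z)$, form a Hamel basis of $\mathcal K_z$. By
Lemma~\ref{lem:oseledets}(a) we may rescale them so that
\begin{equation}\label{eq:normalization}
  \<\kappa_k|G_0^{-1}\kappa_k\>
  +\int_0^\infty\<\kappa_k|G_t^{-1}\kappa_k\>\,dt=2^{-k}.
\end{equation}
For $k>n^+(z)$ put $\kappa_k(z)=0$. The generalized eigenvectors will be
limits of the vectors $AC\kappa_k$:
\begin{equation}\label{eq:ket}
  \<d_k(z)|\psi\>=\lim_{\eps\to0}\,\<A(z,\eps)C\kappa_k(z)|\psi\>.
\end{equation}

\begin{theorem}\label{th:kets}
Let $T$ be almost normal.

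{\rm(a)} For each $\psi\in H$, the limits \eqref{eq:ket} exist for almost
every $z$. The formula $(W\psi)(z)=(\<d_k(z)|\psi\>)_{k\geq1}$ defines a
bounded operator $W:H\to L^2(\sigma(T),m;\ell^2)$ with
$(WT\psi)(z)=z(W\psi)(z)$. Thus
\begin{equation}\label{eq:expansion}
  \<\phi|Q(X)\psi\>=\int_X\sum_{k=1}^{n^+(z)}
  \<\phi|d_k(z)\>\<d_k(z)|\psi\>\,dm(z)
\end{equation}
is an eigenmeasure of $T^*$ supported in $\sigma(T)$.

{\rm(b)} Let $V$ be any test space for $T$. For almost every $z$, the
functionals $\ket{d_k(z)}$, $1\leq k\leq n^+(z)$, are linearly independent
generalized eigenvectors of $T^*$ on $V$ belonging to $\bar z$. In
particular, there are at least $g(z)$ of them.

{\rm(c)} A vector $\psi\in H$ satisfies $W\psi=0$ if and only if
\begin{equation}\label{eq:slow}
  \log\big(1+\<\psi|(T_zT_z^*+\eps)^{-1}\psi\>\big)=o\big(\log(1/\eps)\big),
  \qquad\eps\to0,
\end{equation}
for almost every $z$.
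\end{theorem}

\begin{proof}
(a) Put $\eta_t=CA(z,e^{-t})\psi$. Then $\dot\eta_t=\eps CA^2\psi$, and
\eqref{eq:BG} gives
\begin{equation}\label{eq:eta}
  \|\eta_t\|_t^2=\<\psi|B\psi\>,\qquad
  \|\dot\eta_t\|_t^2=\eps^2\<A\psi|BA\psi\>\leq\eps q_\psi^2.
\end{equation}
Let
$\mathcal E(z,\psi)=\|\eta_0\|_0^2+\int_0^\infty\|\dot\eta_t\|_t^2\,dt$.
Since $B\leq I$ at $\eps=1$, Corollary~\ref{cor:energy} shows that
\[
  \int_{\sigma(T)}\mathcal E(z,\psi)\,dm(z)
  \leq\big(m(\sigma(T))+\pi\big)\|\psi\|^2.
\]
We have
$|\<\kappa|\eta\>|^2\leq\<\kappa|G_t^{-1}\kappa\>\|\eta\|_t^2$ for all
$\kappa,\eta\in H$. By \eqref{eq:normalization} and the Cauchy--Schwarz
inequality, $\<\kappa_k|\eta_t\>$ therefore converges whenever
$\mathcal E(z,\psi)<\infty$, and its limit satisfies
$|\<d_k(z)|\psi\>|^2\leq2^{-k}\mathcal E(z,\psi)$. Hence $W$ is bounded.

Next, $T_z^*BT_z\leq T_z^*RT_z\leq I$ by \eqref{eq:RR}. Applying
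\eqref{eq:eta} to $T_z\psi$, we obtain
\[
  |\<AC\kappa_k|T_z\psi\>|^2\leq\<\kappa_k|G_t^{-1}\kappa_k\>\|\psi\|^2
  \longrightarrow0.
\]
So $\<d_k(z)|T\psi\>=z\<d_k(z)|\psi\>$ whenever the right side is defined.
Lemma~\ref{lem:naimark} completes the proof of (a).

(b) Outside one null set, the limits exist on a Hamel basis of $V$, and
hence on $V$. The eigenvector equation has just been proved.

For the independence, take $\psi=C\phi$. Then $\eta_t=\phi-G_t^{-1}\phi$,
so that
\begin{equation}\label{eq:WC}
  \<d_k(z)|C\phi\>=\<\kappa_k(z)|\phi\>.
\end{equation}
Suppose that $\bra{d_1(z)},\dots,\bra{d_l(z)}$ are dependent on $V$ for all
$z$ in a Borel set $X\subset\{n^+\geq l\}$ with $m(X)>0$. The relations
between them are the solutions of countably many linear equations with
Borel coefficients. So there is a Borel unit vector $(a_k(z))\in\C^l$ with
$\sum_ka_k(z)\<d_k(z)|\psi\>=0$ for $z\in X$ and $\psi\in V$. As $W$ is
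bounded, this relation holds almost everywhere on $X$ for each
$\psi\in H$. With $\psi=Ce_i$, formula \eqref{eq:WC} then contradicts the
independence of the $\kappa_k(z)$.

(c) Off $\sigma(T)$, condition \eqref{eq:slow} always holds. By
\eqref{eq:eta}, $\<\psi|R\psi\>=\<\psi|A\psi\>+\|\eta_t\|_t^2$, and the
first term is $O(t)$ almost everywhere by Corollary~\ref{cor:energy}.
Hence \eqref{eq:slow} is almost everywhere equivalent to
$\log(1+\|\eta_t\|_t)=o(t)$. This condition implies
$\<\kappa_k|\eta_t\>\to0$, by Lemma~\ref{lem:oseledets}(a). Conversely, if
$W\psi=0$, then for almost every $z\in\sigma(T)$ we have
$\mathcal E(z,\psi)<\infty$ and $P^j(z)\eta_t\to0$ for every gap $j$. Now
Lemma~\ref{lem:oseledets}(b) applies.
\end{proof}

\begin{remark}
Applied to $T^*$, the theorem gives $n^-(z)\geq-g(z)$ independent
generalized eigenvectors of $T$ belonging to $z$, on any test space for
$T^*$. Thus \eqref{eq:index} counts the two families with the weights
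$\alpha_k^\pm$.

The functionals also have the same size as in the normal case
\cite[Sec.~8]{HPY}. Since $W$ is bounded, for every orthonormal basis
$(e_n)$ and every $(\varrho_n)\in\ell^2$ we have
$(\varrho_n\<e_n|d_k(z)\>)_n\in\ell^2$ for almost every $z$.
\end{remark}

\section{Completeness for hyponormal operators}\label{sec:complete}

By Theorem~\ref{th:kets}(c), completeness amounts to showing that no
nonzero vector satisfies \eqref{eq:slow} almost everywhere. The difficulty
is that this is a pointwise condition, and a priori the growth of
$\<\psi|R\psi\>$ could be concentrated on a null set. The following
proposition rules this out. It requires no trace condition.

\begin{proposition}\label{prop:growth}
Let $T$ be a pure hyponormal operator. If $\psi\in H$ satisfies
\eqref{eq:slow} for almost every $z$, then $\psi=0$.
\end{proposition}

\begin{proof}
Write $\|y\|_B^2=\<y|By\>$ and $U=\|\psi\|_B^2$. Let $q=q_\psi$, and define
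$p\geq0$ by
\[
  p^2=\eps\|R\psi\|_B^2+\|T_z^*R\psi\|_B^2.
\]
Lemma~\ref{lem:laplace} says that $\Delta U=p^2+q^2$. Furthermore,
\[
  \partial_zB=BT_z^*R+AT_z^*B,\qquad\partial_wB=-\bar w(BR+AB).
\]
The Cauchy--Schwarz inequality for $B$ and Minkowski's inequality give
\[
  |\partial_zU|^2+|\partial_wU|^2\leq U(p+q)^2.
\]
For $\lambda>0$ put $F_\lambda=\lambda^{-1}\log(1+\lambda U)$ and
$\theta=\lambda U/(1+\lambda U)\in\left[0,1\right[$. Then
\begin{equation}\label{eq:lower}\begin{split}
  \Delta F_\lambda
  &\geq(1-\theta)(p^2+q^2)-\theta(1-\theta)(p+q)^2\\
  &=\big((1-\theta)p-\theta q\big)^2+(1-2\theta)q^2\geq-q^2.
\end{split}\end{equation}

We next compute the integral of $\Delta F_\lambda$. Since $B=ADR$, we have
$F_\lambda\leq U\leq c(|z|^2+\eps)^{-2}$ when $|z|^2+\eps$ is large. The
derivatives of $F_\lambda$ of order at most two are also $O(|z|^{-4})$,
locally uniformly in $t$. Put
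\[
  M(t)=\int F_\lambda(z,e^{-t})\,dm(z),\qquad k(t)=\eps\int q^2\,dm.
\]
By \eqref{eq:t} and \eqref{eq:lower},
\[
  M''(t)=\eps\int\Delta F_\lambda\,dm\geq-k(t),
\]
and $k$ is integrable over $\R$ by Corollary~\ref{cor:energy}. Hence $M'$
has limits, possibly infinite, at $\pm\infty$. As $t\to-\infty$, we have
$M(t)\leq c/\eps\to0$. As $t\to+\infty$, the function $F_\lambda/t$ tends
to zero almost everywhere by \eqref{eq:slow}. For $t\geq1$ it is dominated
by a multiple of $(1+|z|)^{-4}$, because $U\leq\|\psi\|^2/\eps$. Thus
$M(t)/t\to0$ at both ends, and both limits of $M'$ vanish. In other words,
\[
  \int_0^\infty\!\!\int_\C(\Delta F_\lambda+q^2)\,dm\,d\eps
  =\int_0^\infty\!\!\int_\C q^2\,dm\,d\eps<\infty
\]
for every $\lambda>0$.

The integrand on the left is nonnegative. It tends pointwise to
$p^2+2q^2$ as $\lambda\to0$. Fatou's lemma now forces $p=q=0$. In
particular $CA^2\psi=0$, by \eqref{eq:BG}. So $CA\psi$ is independent of
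$\eps$, and it vanishes in the limit $\eps\to\infty$. Expanding in powers
of $1/\eps$, we conclude that
\begin{equation}\label{eq:moments}
  D(T_z^*T_z)^n\psi=0,\qquad z\in\C,\quad n=0,1,2,\dots
\end{equation}

It follows that $DS\psi=0$ for every word $S$ in $T$ and $T^*$. To see
this, assume it for words of length less than $n$. Interchanging adjacent
factors $T$ and $T^*$ in a word $S$ of length $n$ changes $S\psi$ by a
vector $\pm S_1DS_2\psi=0$. Thus $S\psi$ depends only on the numbers of
factors of the two kinds. For $a+b=n$, the coefficient of $z^a\bar z^b$ in
\eqref{eq:moments} is therefore
$(-1)^n\binom na\binom nbDT^bT^{*a}\psi$. This completes the induction.

The vectors $S\psi$ span a reducing subspace on which $D$ vanishes. As $T$
is pure, $\psi=0$.
\end{proof}

We combine this with Theorem~\ref{th:kets} to obtain the main result.

\begin{theorem}\label{th:complete}
Let $T$ be a hyponormal operator with trace class self-commutator.

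{\rm(a)} If $T$ is pure, then the operator $W$ of Theorem~\ref{th:kets} is
injective and the eigenmeasure \eqref{eq:expansion} is strict. Every
$\psi\in H$ is determined by its coefficients $\<d_k(z)|\psi\>$. Thus $T$
is unitarily equivalent to multiplication by $z$ on a Hilbert space
continuously embedded in $L^2(\sigma(T),m;\ell^2)$. Moreover, the wave
packets
\[
  W^*f=\int\sum_kf_k(z)\ket{d_k(z)}dm(z),\qquad
  f\in L^2(\sigma(T),m;\ell^2),
\]
understood weakly, are dense in $H$, and $T^*W^*f=W^*(\bar zf)$.

{\rm(b)} Whether or not $T$ is pure, $T^*$ has a strict eigenmeasure
supported in $\sigma(T)$, and $T$ is a quasi-affine transform of a
subnormal operator.
\end{theorem}

\begin{proof}
Injectivity follows from Theorem~\ref{th:kets}(c) and
Proposition~\ref{prop:growth}. The rest of (a) restates it: one transfers
the norm of $H$ to $\range(W)$, and one takes adjoints. For (b), write $T$
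as the direct sum of a normal operator and a pure one, and use the
spectral measure on the first summand.
\end{proof}

The Berger--Shaw theorem \cite{BS} states that $D$ is of trace class
whenever $T$ is hyponormal and \emph{finitely multicyclic}. The latter
means that $H$ is generated by finitely many vectors under the rational
functions of $T$ with poles off $\sigma(T)$. Hence we have:

\begin{corollary}
Every finitely multicyclic hyponormal operator is a quasi-affine transform
of a subnormal operator. In particular, this holds for the restriction of
an arbitrary hyponormal operator to a finitely generated invariant
subspace.
\end{corollary}

\begin{example}
Every compactly supported measurable function with values in $[0,1]$ is the
principal function of a pure operator with $D=\ket\xi\bra\xi$; see
\cite{MP}. Take $g=\frac12\chi_{\mathbb D}$. By \eqref{eq:witten},
$1+\<\xi|R\xi\>=\det G=O(\eps^{-1/2})$ for every $z$. If $T_z^*\phi=0$ and
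$\|\phi\|=1$, then $\<\xi|R\xi\>\geq|\<\xi|\phi\>|^2/\eps$. This forces
$D\phi=0$, and so $T_z\phi=0$, contrary to purity. Thus $T^*$ has no
eigenvectors in $H$. Nevertheless, \eqref{eq:ket} provides one generalized
eigenvector, of weight $\frac12$, for almost every $z\in\mathbb D$, and
these form a complete system.
\end{example}

\section{A counterexample beyond the trace class}\label{sec:counter}

We now show that the trace condition in Theorem~\ref{th:complete} cannot be
weakened in the Schatten scale. The operator will be $\bar\partial$ on a
weighted space of band-limited functions of $\xi\in\C$. We shall see that
intertwiners with normal operators do not distinguish translates in norm.
The weight is designed so that a fixed vector is the sum of a small vector
and a vector with a small translate.

Let $r_j=10^{j+j_0}$ for $j\geq1$, where $j_0$ is a large integer to be
fixed below. Constants are independent of $j$ and $j_0$. Put
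\begin{align*}
  v_0(\xi)&=\Big(\frac{e+|\xi|^2}{\log(e+|\xi|^2)}\Big)^{1/48},\\
  v_j(\xi)&=r_j^{-2/3}\big[(r_j+|\xi|^2)(r_j+|\xi-r_j|^2)
     (r_j^2+|\xi|^2)\big]^{1/8},\qquad j\geq1.
\end{align*}
Choose a smooth $\chi:\C\to[0,1]$ equal to $1$ for $|\xi|\leq\frac14$ and to
$0$ for $|\xi|\geq\frac12$. The functions
$\chi_j(\xi)=\chi((\xi-r_j)/r_j)$ have disjoint supports, and $\chi_j$ is
locally constant outside the annulus
$Y_j=\{r_j/4\leq|\xi-r_j|\leq r_j/2\}$. Let
\[
  \mu_0=(1+|\xi|)^{-1},\qquad
  \mu_j=(r_j^{1/2}+|\xi|)^{-1}+(r_j^{1/2}+|\xi-r_j|)^{-1}.
\]
We record four properties of the weights.
\begin{itemize}
\item[(i)] For $j\geq0$, we have
  $v_j(\xi)\leq c(1+|\xi-\xi'|)v_j(\xi')$, and
  $v_j(\xi)=O(|\xi|^{3/4})$ at infinity for each fixed $j$.
\item[(ii)] For $j\geq1$, both $v_j(0)$ and $v_j(r_j)$ are at most
  $cr_j^{-1/24}$, and $v_0/v_j\leq cr_j^{-1/24}$ on $Y_j$.
\item[(iii)] For $j\geq0$, we have $|\nabla\log v_j|\leq c\mu_j$ and
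  $0\leq\partial\bar\partial\log v_j\leq c\mu_j^2$.
\item[(iv)] On $Y_j$, both $\partial\bar\partial\log v_0$ and
  $\partial\bar\partial\log v_j$ are at least $c(r_j\log r_j)^{-2}$.
\end{itemize}
For (i), note that $(s+|\xi-b|^2)^{1/2}$ is $1$-Lipschitz in $\xi$, and is
at least $1$ when $s\geq1$. For (ii), note that $v_j$ is comparable to
$r_j^{1/12}$ on $Y_j$. For (iii) and (iv), use
\[
  \partial\bar\partial\log(s+|\xi-b|^2)=\frac s{(s+|\xi-b|^2)^2}
\]
and, with $\ell=\log(e+|\xi|^2)$,
\[
  48\,\partial\bar\partial\log v_0
  =(1-1/\ell)\,\partial\bar\partial\ell+|\partial\ell|^2/\ell^2.
\]

Define a bijection $S(\xi)$ of the space of sequences $x=(x_j)_{j\geq0}$ by
\[
  S(\xi)x=\Big(v_0\Big(x_0+\sum_{j\geq1}\chi_jx_j\Big),\,
  v_1x_1,\,v_2x_2,\dots\Big).
\]
Let $K$ be the Hilbert space of sequence-valued functions $x$ with
$Sx\in L^2(\C,m;\ell^2)$, normed by $\|x\|=\|Sx\|_{L^2}$. With $E_{0j}$
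denoting matrix units,
\[
  S(\xi)S(\xi')^{-1}=\diag\Big(\frac{v_j(\xi)}{v_j(\xi')}\Big)
  +\sum_{j\geq1}\frac{v_0(\xi)(\chi_j(\xi)-\chi_j(\xi'))}{v_j(\xi')}E_{0j}.
\]
The sum has at most two nonzero terms. If the $j$th term is nonzero, the
segment from $\xi$ to $\xi'$ meets $Y_j$. Hence (i) and (ii) give
\begin{equation}\label{eq:moderate}
  \|S(\xi)S(\xi')^{-1}\|\leq c(1+|\xi-\xi'|)^2.
\end{equation}
Consequently the translations $u_px=x(\cdot-p)$, $p\in\C$, and the
convolutions with Schwartz functions are bounded on $K$. Also, each
coordinate $x_j$ is a tempered distribution depending continuously on
$x\in K$.

Let $H$ be the closed subspace of those $x\in K$ for which the Fourier
transform of every $x_j$ is supported in the closed unit disc. Fix a
Schwartz function $\omega$ whose Fourier transform equals $1$ near this
disc, so that $x=\omega*x$ on $H$. Then
\[
  Tx=\bar\partial x=(\bar\partial\omega)*x,\qquad
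  T'x=\partial x=(\partial\omega)*x
\]
are commuting bounded operators on $H$, and $u_p=\exp(-pT'-\bar pT)$ on $H$.

\begin{lemma}\label{lem:hypo}
If $j_0$ is large enough, then $T$ is hyponormal and its self-commutator
belongs to $\bddlin^p(H)$ for every $p>1$.
\end{lemma}

\begin{proof}
Identify $H$ with $SH\subset L^2(\C,m;\ell^2)$, and let $P$ be the
orthogonal projection onto it. Then $T=\bar\partial+a$ and
$T'=\partial+b$, where
\[
  a=-\diag(\bar\partial\log v_j)-\sum_{j\geq1}y_jE_{0j},\qquad
  y_j=\frac{v_0}{v_j}\,\bar\partial\chi_j,
\]
and $b$ is the entrywise complex conjugate of $a$. These matrix functions
are bounded, with bounded derivatives. Hence every $f\in SH$ has square
integrable first derivatives.

For such $f$ we have $T^*f=P(-\partial+a^*)f$ and $(\partial+b)f\in SH$.
Integration by parts gives
\begin{equation}\label{eq:D}
  \<f|Df\>=\<f|\Theta f\>+\|(I-P)(a^*+b)f\|^2,
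\end{equation}
where $\Theta$ is the matrix function
\[
  \Theta=-\partial a-\bar\partial a^*+a^*a-aa^*
  =2\diag(\partial\bar\partial\log v_j)+\Theta'.
\]
The remainder $\Theta'$ vanishes outside the annuli. On $Y_j$ it is
supported in the block with indices $0$ and $j$. There we have
$|y_j|\leq cr_j^{-1-1/24}$ and $|\nabla y_j|\leq cr_j^{-2-1/24}$, while
$\mu_0$ and $\mu_j$ are comparable to $1/r_j$. Thus
$\|\Theta'\|\leq cr_j^{-2-1/24}$ on $Y_j$. By (iii) and (iv),
$\Theta\geq0$ everywhere once $j_0$ is large. So $T$ is hyponormal.

The same estimates and \eqref{eq:D} give $\<f|Df\>\leq c\|\mu f\|^2$, where
$\mu=\diag(\mu_j)$. For a scalar function $h$ on $\C\times\N$, acting by
multiplication, we claim that
\[
  \|hP\|_{\bddlin^s}\leq c\|h\|_{L^s(\C\times\N)},\qquad2\leq s\leq\infty.
\]
The case $s=\infty$ is trivial. The integral operator with kernel
$\omega(\xi-\xi')S(\xi)S(\xi')^{-1}$ is the identity on $SH$, so the case
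$s=2$ follows from \eqref{eq:moderate}. Complex interpolation gives the
rest. For $2<s<\infty$,
\[
  \sum_{j\geq0}\int\mu_j^s\,dm
  \leq c_s\Big(1+\sum_{j\geq1}r_j^{1-s/2}\Big)<\infty.
\]
Hence $\mu P\in\bddlin^s$, and $D\in\bddlin^{s/2}(H)$.
\end{proof}

Fix a nonzero Schwartz function $\phi$ whose Fourier transform is supported
in the unit disc. Let $x^j\in H$ have $\phi$ as its $j$th coordinate and
zeros elsewhere.

\begin{lemma}
If $N$ is a bounded normal operator and $W$ is a bounded operator with
$WT=NW$, then $Wx^0=0$.
\end{lemma}

\begin{proof}
We adapt Rosenblum's proof of Fuglede's theorem \cite{Rosenblum}. The
operator $V_p=\exp(pN^*-\bar pN)$ is unitary, and
\[
  V_p^{-1}Wu_p=\exp(-pN^*)\,W\exp(-pT')
\]
is an entire function of $p$. By (i), $\|u_px^j\|=O(|p|^{3/4})$ for each
$j$. Liouville's theorem gives $Wu_px^j=V_pWx^j$. Therefore
$\|Wu_px\|=\|Wx\|$ for every finite linear combination $x$ of the $x^j$,
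and so
\[
  \|Wx^0\|\leq\|W\|\big(\|x^j\|+\|u_{r_j}(x^0-x^j)\|\big),\qquad j\geq1.
\]
Here
\begin{align*}
  \|x^j\|^2&=\int|\phi(\xi)|^2\big(v_0^2\chi_j^2+v_j^2\big)\,dm(\xi),\\
  \|u_{r_j}(x^0-x^j)\|^2
  &=\int|\phi(\xi-r_j)|^2\big(v_0^2(1-\chi_j)^2+v_j^2\big)\,dm(\xi).
\end{align*}
The terms containing $v_j$ are $O(r_j^{-1/12})$, by (i) and (ii). The terms
containing $v_0$ involve only the values of $\phi$ at distance at least
$r_j/4$ from the origin, so they tend to zero by the rapid decay of $\phi$.
Letting $j\to\infty$ completes the proof.
\end{proof}

In view of Lemma~\ref{lem:naimark}, the last two lemmas give the following
result.

\begin{theorem}\label{th:counter}
There exist a hyponormal operator $T\in\bddlin(H)$ and a nonzero vector
$\psi\in H$ such that
\begin{itemize}
  \item $T^*T-TT^*\in\bddlin^p(H)$ for every $p>1$, but
  \item $Q(\C)\psi=0$ for every eigenmeasure $Q$ of $T^*$.
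\end{itemize}
In particular, $T$ is not a quasi-affine transform of any subnormal
operator.
\end{theorem}

\end{document}
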